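# A short proof that Conway spheres come from ideal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paoluzzi and Porti proved that every Bonahon–Siebenmann family of Conway spheres of a hyperbolic link is associated with an ideal point of the character variety. We give a shorter and more elementary proof. The gluing reduces to one trace computation and a count of equations, and the Seifert fibred pieces are handled by explicit matrices.

## 1. Introduction

Let $L\subset S^3$ be a hyperbolic link, $E$ its exterior, and $X(E)$ the variety of $SL_2(\mathbb C)$-characters of $\pi_1E$. A *Conway sphere* is a sphere $C$ meeting $L$ transversally in four points, with $C\cap E$ essential.

Give each component of $L$ a ramification index $\ge2$. The *Bonahon–Siebenmann family* [BS2] of the resulting orbifold is the minimal family of essential Euclidean 2-suborbifolds cutting it into atoroidal and Seifert fibred pieces. Since $L$ is hyperbolic, this family consists of Conway spheres, and they meet only components of index 2.

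An ideal point of a curve in $X(E)$ gives an action of $\pi_1E$ on a tree [CS]. Pulling back the midpoints of the edges by an equivariant map from $\widetilde E$ gives a surface in $E$. As in [PP], an essential surface is *associated* with the ideal point if it arises in this way after parallel copies are discarded.

**Theorem** (Paoluzzi–Porti). *For any ramification indices, let $C_1,\dots,C_k$, $k\geq 1$, be the Bonahon–Siebenmann family. Then $(C_1\cup\dots\cup C_k)\cap E$ is associated with an ideal point of a curve in $X(E)$.*

### Previous work and what is new

The only earlier proof I know is that of [PP]. Wang has adapted its method to certain punctured tori [W1]. He has also found real ideal points detecting a single Conway sphere, under additional hypotheses on the two tangles [W2].

What is new here is the proof, which uses no result of [PP] or [Po1].

| Step | In [PP] (arXiv version) | Here |
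|---|---|---|
| Gluing | The equation of a singular hypersurface of characters, irreducibility of its germ, a derivative formula for cusp shapes, and a lemma making the boundary characters irreducible | The identities (2) and a count of the equations (3) |
| Hyperbolic pieces | Thurston's inequality, then smoothness and local coordinates via twisted cohomology and orbifold Dehn filling | Thurston's inequality and local rigidity |
| Seifert pieces | Regeneration of cone manifolds [Po1], an analogue of a claim from that paper, and Remmert's theorem | Explicit matrices and the intermediate value theorem |

The plan of deforming representations of the pieces which do not match in the limit is due to [PP]. So are the comparison of cusp shapes and the treatment of the exceptional tangle in §5.1. The base point in §5.3 comes from Porti's polygons with an inscribed circle [Po1, Po2]. Similar matrices appear in Chen's work on Montesinos knots (see, for example, [Ch]). The rescaling (1) is familiar from Ribet's lemma [R].

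### Standard results used

**(G) Geometry of the pieces** [BS2, BLP]. Each piece is hyperbolic of finite volume or Seifert fibred. By minimality, no two spheres are parallel, and Seifert fibrations of adjacent pieces never have isotopic fibres on the common sphere.

**(D) Thurston's inequality** [CS, Prop. 3.2.1 and Cor. 1.5.3]. Let $N$ be a compact orientable 3-manifold with $p$ boundary tori. Let $\rho:\pi_1N\to SL_2(\mathbb C)$ be irreducible, and non-central on each of these tori. Then the representation variety has dimension at least $p-3\chi(N)+3$ at $\rho$.

**(R) Weil–Garland local rigidity** [Ga]; see also [MP]. Let $G\subset PSL_2(\mathbb C)$ be a lattice. A homomorphism $G\to PSL_2(\mathbb C)$ close to the inclusion, under which all parabolics keep trace $\pm2$, is conjugate to the inclusion. (If $G$ has torsion, pass to a torsion-free normal subgroup of finite index, whose centraliser is trivial.)

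**(T) Culler–Shalen theory** [CS, §§1–2], [Se]. An irreducible representation is determined up to conjugacy by its character. The action at an ideal point $\omega$ comes from a tautological representation over a discretely valued field with residue field $\mathbb C$. For a finitely generated subgroup the following are equivalent: it fixes a vertex; its image is conjugate into $SL_2$ of the valuation ring; its trace functions are finite at $\omega$.

We also use that a holomorphic equation satisfied at the base point lowers the dimension of an analytic germ by at most one.

## 2. What is needed from each piece

The spheres cut $S^3$ into $k+1$ pieces $P$, oriented as subsets of $S^3$, and the dual graph is a tree. Let $b_P$ be the number of boundary spheres of $P$, so that $\sum b_P=2k$. The group $\pi_1E$ is the amalgam of the groups $\Gamma_P=\pi_1(P\cap E)$ along the groups
$$F=\pi_1(C_l\cap E)=\langle\mu_1,\mu_2,\mu_3,\mu_4\mid\mu_1\mu_2\mu_3\mu_4\rangle ,$$
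where the $\mu_j$ are meridians. In the orbifold group $F/\langle\!\langle\mu_1^2,\dots,\mu_4^2\rangle\!\rangle$, the words of even length form a subgroup $\Lambda\cong\mathbb Z^2$ with basis $\mu_2\mu_1,\ \mu_3\mu_1$.

Call a non-abelian representation $F\to SL_2(\mathbb C)$ a *cusp* if all four $\mu_j$ act on a common line by the same scalar, $i$ or $-i$. This scalar is the *eigenvalue* of the cusp. Being a cusp does not depend on the choice of the $\mu_j$.

The invariant line of a cusp is unique. Place it at $\infty\in\mathbb{CP}^1$. Then $\Lambda$ acts on $\mathbb C$ by translations, through a non-zero homomorphism $\Lambda\to\mathbb C$. This homomorphism, up to scale, is the *shape* of the cusp.

**Proposition.** *For each piece $P$ there is a holomorphic family of representations $\rho_z:\Gamma_P\to SL_2(\mathbb C)$, parametrised by a germ $(V_P,o)$ of a complex analytic set, with the following properties.*

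*(a) All meridians of all boundary spheres have the same trace $t=t(z)$.*

*(b) The representation $\rho_o$ is irreducible and is a cusp on each boundary sphere. If $P$ is hyperbolic, $\rho_o$ lifts the holonomy. Otherwise it sends the regular fibre of some Seifert fibration of $P$ to $-I$.*

*(c) Let $V_P^0\subset V_P$ be the analytic subset where $t=0$ and $\rho_z$ is reducible on every boundary sphere. Then*
$$\dim V_P\ge\dim V_P^0+b_P+1 .$$

The Proposition is proved in §§4–5.

## 3. Proof of the Theorem

### Step 1. The two cusps on a sphere

Multiply the family of one piece by the homomorphism $\pi_1E\to\{\pm1\}$ that sends every meridian to $-1$. This preserves (a)–(c) and negates the eigenvalues of the cusps of that piece. Since the dual graph is a tree, we may therefore assume that *the two cusps on each sphere have opposite eigenvalues*. In particular, they are not conjugate.

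*Their shapes also differ.* The shape from a hyperbolic piece embeds $\Lambda$ as a lattice. Two such shapes orient $\Lambda\otimes\mathbb R$ oppositely, because the two pieces induce opposite orientations on the sphere. The shape from a Seifert piece has a non-trivial kernel, generated by the fibre, and two such kernels differ by (G).

### Step 2. A trace computation

For $t$ and $xy$ small, put
$$M(t,x,y)=\begin{pmatrix}\alpha&x\\y&t-\alpha\end{pmatrix},$$
where $\alpha$ is the root of $\alpha(t-\alpha)=1+xy$ near $i$. For $u=(u_2,u_3)$ and $v=(v_2,v_3)$, define a representation $\sigma(t,u,v)$ of the free group $F$ by
$$\mu_1\mapsto M(t,0,0),\qquad \mu_2\mapsto M(t,u_2,v_2),\qquad \mu_3\mapsto M(t,u_3,v_3).$$
Conjugation by a diagonal matrix shows that
$$\sigma(t,u,sv)\ \text{ is conjugate to }\ \sigma(t,su,v)\qquad(s\ne0).\tag{1}$$

Let $f(t,u,v)=\operatorname{tr}\sigma(t,u,v)(\mu_1\mu_2\mu_3)-t$. Thus $f=0$ says that $\mu_4$ also has trace $t$. We have
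$$f(t,u,0)=f(t,0,v)=t^3-4t,\qquad f(0,u,v)=i\,(u_2v_3-u_3v_2)=i\det(u,v).\tag{2}$$
For the first identity, the three matrices are triangular with the same diagonal $(\lambda,\lambda^{-1})$, and $\lambda^3+\lambda^{-3}=t^3-3t$. For the second, multiply $\operatorname{diag}(i,-i)$ by the two traceless matrices.

### Step 3. Gluing

Consider a sphere between a piece $P$, whose cusp has eigenvalue $i$, and a piece $P'$, whose cusp has eigenvalue $-i$. In each family, diagonalise the image of $\mu_1$ holomorphically, with first eigenvalue near $i$. The restrictions to $F$ become $\sigma(t,u,v)$ and $\sigma(t',u',v')$, where $t,u,v$ are holomorphic on $V_P$ and $t',u',v'$ are holomorphic on $V_{P'}$. By (a),
$$f(t,u,v)=f(t',u',v')=0.$$

At the base points we have $t=t'=0$ and $v=u'=0$. There $u$ and $v'$ are, up to scale, the values of the two shapes on the basis $\mu_2\mu_1,\mu_3\mu_1$. Hence $\det(u,v')\ne0$ by Step 1.

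Introduce one new variable $s$, with base value $0$, and impose the four scalar equations
$$v=s\,v',\qquad u'=s\,u.\tag{3}$$

**Claim.** *Near the base point, (3) implies that $t=t'$, and that $t=0$ if and only if $s=0$.*

*Proof.* By (1) and (2), $f(\tau,u,sv')=f(\tau,su,v')$. Call this function $g(\tau)$. For $s=0$ it is $\tau^3-4\tau$, so for small $s$ it has exactly one zero near $0$. Both $t$ and $t'$ are such zeros, so $t=t'$. This zero is $0$ exactly when $g(0)=is\det(u,v')$ vanishes. ∎

Do this at every sphere, with variables $s_1,\dots,s_k$. Let $Z\subset\prod_P V_P\times\mathbb C^k$ be the germ of solutions. By (c),
$$\dim Z\ \ge\ \sum_P(\dim V_P^0+b_P+1)+k-4k\ =\ \sum_P\dim V_P^0+1 .$$

Suppose some $s_l$ vanishes at a point of $Z$. By the Claim and connectedness of the tree, all the traces $t$ and all the $s_l$ vanish there. By (3), all boundary restrictions are then triangular, so the point lies in $\prod V_P^0\times\{0\}$.

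That set has smaller dimension than $Z$. So $Z$ has points arbitrarily near the base point with every $s_l\neq0$. At such a point the two restrictions to each sphere are conjugate, by (1) and the Claim. Conjugating the representations of the pieces one at a time along the tree gives a representation of $\pi_1E$.

Write $\chi_P$ for the character of $\rho_o$ on $\Gamma_P$. We have found characters $\chi_n\in X(E)$ with $\chi_n|_{\Gamma_P}\to\chi_P$ for every $P$.

### Step 4. The ideal point

For adjacent pieces $P,P'$ we have:

$(*)$ *No representation of $\langle\Gamma_P,\Gamma_{P'}\rangle$ has character $\chi_P$ on $\Gamma_P$ and $\chi_{P'}$ on $\Gamma_{P'}$.*

Indeed, by irreducibility its restrictions would be conjugate to the two representations $\rho_o$. The two cusps would then be conjugate, contrary to Step 1.

Let $r:X(E)\to\prod X(\Gamma_P)$ be restriction, and let $\overline X$ be a projective closure of $X(E)$. A subsequence of $(\chi_n,r(\chi_n))$ converges in $\overline X\times\prod X(\Gamma_P)$. The limit lies in the closure of the graph of $r$, but by $(*)$ not in the graph. It therefore lies in the closure of an irreducible algebraic curve contained in the graph. This gives a curve in $X(E)$ with an ideal point $\omega$ at which $r$ tends to $(\chi_P)_P$.

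By (T), each $\Gamma_P$ fixes a vertex $w_P$ of the tree of $\omega$. For adjacent pieces $w_P\ne w_{P'}$. Otherwise we could conjugate $\langle\Gamma_P,\Gamma_{P'}\rangle$ into $SL_2$ of the valuation ring and reduce modulo the maximal ideal, contradicting $(*)$.

Choose disjoint collars $(C_l\cap E)\times[0,1]$. Map the lift of $P\cap E$ stabilised by $\Gamma_P$, minus the collars, to $w_P$. Map the lifted collar between $P$ and $P'$ onto the segment $[w_P,w_{P'}]$ by its $[0,1]$-coordinate. The group of the sphere fixes this segment pointwise, so the map extends equivariantly to $\widetilde E$. The midpoints of the edges pull back to $\operatorname{dist}(w_P,w_{P'})\geq1$ parallel copies of each $C_l\cap E$, and nothing else. ∎

## 4. The Proposition for a hyperbolic piece

Write $b=b_P$. Then $L\cap P$ consists of $2b$ arcs and some number $p$ of circles.

**The lift.** The holonomy $\Gamma_P\to PSL_2(\mathbb C)$ has a lift $\rho$ to $SL_2(\mathbb C)$, by Thurston's argument [CS, Prop. 3.1.1]. Namely, a frame field on $P\cap E\subset\mathbb R^3$ turns the developing map into an equivariant map to the frame bundle $PSL_2(\mathbb C)$ of $\mathbb H^3$, and this map lifts to $SL_2(\mathbb C)$.

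We now adjust signs. A meridian $\mu$ of an arc acts as a half-turn about a geodesic, which the loop $\mu$ orients by the right-hand rule. The forward endpoint is an eigenline of $\rho(\mu)$, with eigenvalue $\varepsilon i$, where $\varepsilon=\pm1$. Conjugating $\mu$ does not change $\varepsilon$. Neither does inverting $\mu$, since that also exchanges the endpoints. So $\varepsilon$ depends only on the arc.

On a boundary sphere, choose the $\mu_j$ so that all four axes point to the parabolic fixed point. The relation $\mu_1\mu_2\mu_3\mu_4=1$ shows that the product of the four signs is $1$. Thus the arcs with $\varepsilon=-1$ have an even number of ends on each sphere, and they can be closed up outside $P$ to form a link $L'$. Put
$$\rho_o=(-1)^{\operatorname{lk}(\,\cdot\,,L')}\rho .$$
Now every sign is $+1$, so $\rho_o$ is a cusp on each boundary sphere. It is irreducible because its image is a lattice. This gives (b).

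**The family.** Since $\chi(P\cap E)=-b$, the representation variety has dimension at least $3b+p+3$ at $\rho_o$, by (D). Define $V_P$ in it by $(2b-1)+p$ equations: the meridians of the arcs have equal traces, and the meridians of the circles keep their traces. Then (a) holds and $\dim V_P\ge b+4$.

On $V_P^0$ every meridian has its original trace, which is not $\pm2$, so it has its original order in $PSL_2(\mathbb C)$. The projectivised representation therefore factors through the orbifold group of $P$. On each boundary sphere the $\mu_j$ are simultaneously triangular with diagonal entries $\pm i$, so the elements of $\Lambda$ have trace $\pm2$.

By (R), every point of $V_P^0$ is conjugate to one of the finitely many lifts of the holonomy. Hence $\dim V_P^0\le3$, which gives (c). ∎

## 5. The Proposition for a Seifert fibred piece

### 5.1. The group

Such a piece is a Montesinos tangle, possibly with a ring [BS3]. We recall why, using the local models of orbifold fibrations [BS1].

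The base is topologically a disc, since the underlying space of $P$ is simply connected. Its boundary consists of mirror sides, separated by corners and by $b=b_P\geq1$ arcs that are the images of the boundary spheres. Over a short arc ending on a mirror lies a disc that meets $L$ twice and is bounded by a fibre $h$. Over a neighbourhood of a corner of angle $\pi/q$ lies a rational tangle of denominator $q\ge2$.

Divide the base into a collar and an inner disc containing the cone points. The preimage of the collar, with the boundary spheres capped by balls, is a solid torus with meridian $h$. So $\pi_1S^3$ is a free product of cyclic groups whose orders are the multiplicities of the fibres of the manifold over the inner disc. These multiplicities are therefore $1$, and that manifold is a product $D^2\times S^1$ meeting $L$ in fibres. Two such components of $L$ would cobound an essential annulus in $E$. So there is at most one, called the *ring*.

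Cut the collar by radial arcs into $n$ sectors, each containing one corner or one boundary arc. Let $q_j$ be the denominator of the $j$th sector, with $q_j=\infty$ for a boundary arc. Let $c=\partial D^2\times\{\mathrm{pt}\}$. Write $a_j$ and $a_j^{-1}h$ for the two meridians in the disc over the $j$th radial arc, joined to the base point along $c$. Here $0\le j\le n$, and the $n$th arc is the $0$th after one full turn.

The four-punctured sphere that cuts off the $j$th sector has meridians
$$(\mu_1,\mu_2,\mu_3,\mu_4)=(a_{j-1},\ a_{j-1}^{-1}h,\ h^{-1}a_j,\ a_j^{-1}).$$
If $q_j=\infty$, it is parallel to a boundary sphere. If $q_j<\infty$, the rational tangle kills a simple closed curve $\gamma_j$ on it with two punctures on each side. Having denominator $q_j$ means that $\gamma_j$, suitably oriented, equals $(a_{j-1}a_j)^{q_j}$ in $\Lambda/\langle h\rangle$. By van Kampen's theorem,
$$\Gamma_P=\langle\, h,c,a_0,\dots,a_n\mid ch=hc,\ \ a_n=ca_0c^{-1},\ \ \gamma_j=1\ (q_j<\infty)\,\rangle,$$
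with the extra relation $c=1$ if there is no ring.

Put $m=3$ if there is a ring, whatever its index, and $m=1$ otherwise. We may assume
$$\sum_j(1-1/q_j)>2/m.\tag{4}$$
Indeed, some $q_j$ is $\infty$, so (4) can fail only if there is no ring and the list of the $q_j$ is one of the following.

- $(\infty)$, or $(\infty,q)$ with $q<\infty$. Then $P$ is a rational tangle and its boundary is compressible, which is excluded.
- $(\infty,\infty)$. Then two of the spheres are parallel, which is excluded.
- $(\infty,2,2)$. Then, up to twisting its ends, $P$ is the tangle $\frac12+(-\frac12)$, that is, two parallel arcs encircled by a circle. We use its other fibration, in which the circle is a ring and $n=1$.

### 5.2. The family

For parameters $(\kappa,d,\phi_1,\dots,\phi_n)\in\mathbb C^*\times\mathbb C^{n+1}$, put
$$A_0=\begin{pmatrix}\kappa d&1\\ \kappa d^2-1&d\end{pmatrix},\qquad R_j=\operatorname{diag}(e^{i\phi_j},e^{-i\phi_j}),\qquad A_j=R_jA_{j-1}R_j^{-1},$$
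and assign
$$h\mapsto\operatorname{diag}(\kappa,\kappa^{-1}),\qquad a_j\mapsto A_j,\qquad c\mapsto-R_1\cdots R_n .$$
The first two relations of $\Gamma_P$ hold identically. Both $a_j$ and $a_j^{-1}h$ have trace $t=(\kappa+1)d$, which gives (a).

Define $V_P$ by the $1+(n-b)$ equations
$$\sum_j\phi_j=\pi/m,\qquad \operatorname{tr}\gamma_j=2\quad(q_j<\infty).\tag{5}$$
It has dimension at least $b+1$ at each of its points. If there is no ring, the first equation gives $c\mapsto I$. The relations $\gamma_j=1$ are checked in §5.3.

When $\kappa=-1$, the fibre maps to $-I$ and the $A_j$ are traceless. In that case
$$y_j:=\operatorname{tr}(A_{j-1}A_j)=4(1+d^2)\sin^2\phi_j-2,\qquad \gamma_j\mapsto-(A_{j-1}A_j)^{q_j}.\tag{6}$$
The first formula is a direct multiplication. For the second, impose on the group of the $j$th sphere the relations $h=\mu_1^2=\dots=\mu_4^2$ and $h^2=1$, which our matrices satisfy. Then $h$ is central and $\gamma_j=h^\delta(a_{j-1}a_j)^{q_j}$ with $\delta\in\{0,1\}$. The homomorphism to $\mathbb C^*$ sending all four meridians to $i$ also satisfies these relations. It sends $h$ and $\gamma_j$ to $-1$, and $a_{j-1}a_j=\mu_1\mu_4^{-1}$ to $1$. So $\delta=1$.

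Still for $\kappa=-1$, we have $\operatorname{tr}[A_{j-1},A_j]=y_j^2-2$. So the $j$th sphere has reducible image exactly when $y_j=\pm2$.

### 5.3. The base point

For $d>0$, let
$$\phi_j(d)=\arcsin\frac{\cos\big(\pi/(2q_j)\big)}{\sqrt{1+d^2}}\in(0,\pi/2).$$
As $d$ runs from $0$ to $\infty$, the sum $\sum\phi_j(d)$ decreases strictly from $\frac\pi2\sum(1-1/q_j)$ to $0$. By (4), it equals $\pi/m$ at some $d_0>0$.

Let $o$ be the point $\kappa=-1$, $d=d_0$, $\phi_j=\phi_j(d_0)$. There $y_j=2\cos(\pi/q_j)$. For finite $q_j$ this gives $(A_{j-1}A_j)^{q_j}=-I$, so $\gamma_j\mapsto I$ by (6). Hence $o\in V_P$, and we take the germ at $o$.

**The relations $\gamma_j=1$ hold near $o$.** Write $\gamma_j=\nu_1\nu_2=(\nu_3\nu_4)^{-1}$, where $\nu_1,\dots,\nu_4$ are meridians generating the group of the $j$th sphere. Suppose the image of $\gamma_j$ has trace 2 but is not $I$. In a suitable basis it is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The equality $\operatorname{tr}(\nu_1^{-1}\gamma_j)=t=\operatorname{tr}\nu_1^{-1}$ forces $\nu_1$, and hence $\nu_2$, to be upper triangular. The same holds for $\nu_3$ and $\nu_4$. But this sphere has irreducible image at $o$, where $y_j\ne\pm2$, and therefore also near $o$. This is a contradiction.

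**Proof of (b).** If $q_j=\infty$, then $y_j=2$ at $o$. So $A_{j-1}$ and $A_j$ have a common eigenline, with opposite eigenvalues $\pm i$. The four meridians map to $A_{j-1},A_{j-1},-A_j,-A_j$, and thus have the same eigenvalue on that line. If these matrices commuted they would be equal, but their lower right entries are $d_0$ and $-d_0$. So this restriction is a cusp.

The image of $\rho_o$ contains $A_0$, $R_1A_0R_1^{-1}$ and $\rho_o(c^{-1}a_{n-1}c)=R_n^{-1}A_0R_n$. Suppose $\ell$ is an invariant line. It is not a coordinate axis, since the off-diagonal entries of $A_0$ are non-zero. As $0<\phi_j<\pi/2$, the lines $R_1^{-1}\ell,\ \ell,\ R_n\ell$ are then three distinct eigenlines of $A_0$, which is impossible. So $\rho_o$ is irreducible.

**Proof of (c).** It suffices to show that $V_P^0=\{o\}$. Near $o$, the equation $t=(\kappa+1)d=0$ forces $\kappa=-1$. Each $y_j$ then has only finitely many possible values: by (5) and (6) if $q_j<\infty$, and by reducibility if $q_j=\infty$. So near $o$ we have $y_j=2\cos(\pi/q_j)$.

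By (6), this means $\phi_j=\phi_j(d)$, where $\phi_j(d)$ is continued holomorphically near $d_0$. The non-constant holomorphic function $\sum\phi_j(d)-\pi/m$ has an isolated zero at $d_0$, so $d=d_0$. ∎

This completes the proof of the Proposition and of the Theorem.

## 6. Two remarks

**A unique Conway sphere.** Theorem 1 of [PP] treats a link with exactly one Conway sphere $C$ up to isotopy. Our proof covers this case, since it uses only property (G) of the family. Give all components index 2. By uniqueness both sides of $C$ are atoroidal, so they are hyperbolic or Seifert fibred.

Suppose two fibrations matched along $C$. As in §5.1, the whole orbifold would fibre over a mirrored disc with at most one cone point, and $C$ would lie over an arc. An arc gives a Conway sphere exactly when each side of it contains the cone point or at least two corners. Sliding both ends of the arc past one corner, in the same direction, preserves this condition and changes the isotopy class of the arc. The groups of the two spheres then have non-conjugate images in the orbifold group of the base. This contradicts uniqueness, so (G) holds.

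**The choice of lifts.** In the trace coordinates $(x,y,z,t)$ of [PP], our cusps have character $(-2,-2,-2,0)$. The arXiv version of [PP] works instead at $(-2,2,2,0)$ and its permutations. Our choice is what makes $t=0$ a simple zero in (2).

## References

[BLP] M. Boileau, B. Leeb, J. Porti, *Geometrization of 3-dimensional orbifolds*, Ann. of Math. 162 (2005), 195–290.

[BS1] F. Bonahon, L. Siebenmann, *The classification of Seifert fibred 3-orbifolds*, in Low Dimensional Topology, LMS Lecture Note Ser. 95 (1985), 19–85.

[BS2] F. Bonahon, L. Siebenmann, *The characteristic toric splitting of irreducible compact 3-orbifolds*, Math. Ann. 278 (1987), 441–479.

[BS3] F. Bonahon, L. Siebenmann, *New geometric splittings of classical knots and the classification and symmetries of arborescent knots*, monograph, version of 2016.

[Ch] H. Chen, *Trace-free $SL(2,\mathbb C)$-representations of Montesinos links*, arXiv:1604.01326.

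[CS] M. Culler, P. Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983), 109–146.

[Ga] H. Garland, *A rigidity theorem for discrete subgroups*, Trans. Amer. Math. Soc. 129 (1967), 1–25.

[MP] P. Menal-Ferrer, J. Porti, *Local coordinates for $SL(n,\mathbb C)$ character varieties of finite volume hyperbolic 3-manifolds*, Ann. Math. Blaise Pascal 19 (2012); arXiv:1111.4338.

[PP] L. Paoluzzi, J. Porti, *Conway spheres as ideal points of the character variety*, Math. Ann. 354 (2012); arXiv:1008.4673.

[Po1] J. Porti, *Regenerating hyperbolic cone 3-manifolds from dimension 2*, Ann. Inst. Fourier 63 (2013); arXiv:1003.2494.

[Po2] J. Porti, *Hyperbolic polygons of minimal perimeter with given angles*, Geom. Dedicata 156 (2012); arXiv:1010.1380.

[R] K. Ribet, *A modular construction of unramified $p$-extensions of $\mathbb Q(\mu_p)$*, Invent. Math. 34 (1976), 151–162.

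[Se] J.-P. Serre, *Trees*, Springer, 1980.

[W1] Y. Wang, *Punctured JSJ tori and tautological extensions of Azumaya algebras*, arXiv:2309.07848.

[W2] Y. Wang, *Real ideal points, Conway spheres, and left-orderable Dehn fillings*, arXiv:2608.26564.
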